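\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calI}{\mathcal{I}}
\newcommand{\calJ}{\mathcal{J}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\CE}{\mathcal{CE}}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\dnabla}{\overline{\nabla}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\newcommand{\weak}{\rightharpoonup}
\newcommand{\assumption}[1]{\par\medskip\noindent\fbox{\begin{minipage}{0.96\linewidth}#1\end{minipage}}\par\medskip}
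\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Diffusive limits on arbitrary tessellations]{Diffusive limits of random walks on arbitrary tessellations and convergence of their gradient structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize convergence of the `cosh' gradient structure for reversible random walks on tessellations. With no assumption on the regularity of the cells or on the jump intensities, convergence of the laws to a non-degenerate diffusion is equivalent to full $\Gamma$-convergence of the energy-dissipation functionals, recovery sequences included. Two averaged bounds and a non-concentration condition guarantee such a limit along a subsequence. This removes the zero-local-average assumption, the non-degeneracy assumption and the pointwise ellipticity bounds from a theorem of Hraivoronska and Tse. We identify the limit tensor and determine exactly when it is the limit of the jump covariances.
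\end{abstract}

\maketitle

\section{Introduction}\label{sec_intro}

Seen from far away, a reversible random walk on a fine tessellation should look like a diffusion. On the cubic lattice with variable conductances this is classical \cite{SZ}. For stationary random conductances, the Dirichlet energies homogenize as soon as the conductances and their inverses have first moments \cite{NSS}. Without lattice structure or stationarity, much of the theory concerns orthogonal meshes, where the walk is a finite-volume scheme \cite{EGH}. For these, Bou-Rabee and Gwynne \cite{BG} proved convergence to Brownian motion modulo time change under very weak regularity.

A finer question is whether the gradient structure of the walk converges as well. This was studied by Disser and Liero \cite{DL} in one dimension, in \cite{FMP,HST} for non-degenerate orthogonal meshes, and in \cite{GY} for periodic media in the continuum. Hraivoronska and Tse \cite{HT} dropped orthogonality. Their theorem needs non-degenerate cells, two-sided pointwise bounds on the stationary measure and the conductances, and a \emph{zero-local-average} assumption (or an asymptotic variant), which says that the walk has no drift in the interior. The last assumption excludes homogenization effects, and it forces the limit conductivity to be divergence free (Theorem~\ref{thC}). These works prove lower bounds for the energy-dissipation functional, but not the matching upper bounds.

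Our goal is to find out which assumptions are really needed. Let $\calT^h$ be a tessellation of an open bounded convex set $\Omega\subset\R^d$ into cells of diameter at most $h$. The law of a walk with jump intensities $\kappa^h$ solves
\begin{equation}\label{fKh}\tag{fK$_h$}
\partial_t\rho^h_t=Q_h^*\rho^h_t,\qquad (Q_h\varphi)_K=\sum_{L\in\calT^h}\kappa^h_{KL}\dnabla\varphi_{KL},\qquad \dnabla\varphi_{KL}:=\varphi_L-\varphi_K .
\end{equation}
We assume detailed balance: $\vartheta^h_{KL}:=\pi^h_K\kappa^h_{KL}$ is symmetric for a strictly positive probability measure $\pi^h$. The expected limit is the Fokker--Planck equation
\begin{equation}\label{fK}\tag{fK}
\partial_t\rho_t=\Div(\A\nabla u_t),\qquad u_t=\dd\rho_t/\dd\pi,
\end{equation}
with no-flux boundary conditions. If $\pi=e^{-V}\dd x$ with $V$ Lipschitz, it reads $\partial_t\rho=\Div(\T(\nabla\rho+\rho\nabla V))$ with the diffusion tensor $\T=e^V\A$. The Dirichlet forms of the two equations are
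\[
\calF_h(v)=\frac12\sum_{K,L}\vartheta^h_{KL}|\dnabla v_{KL}|^2,\qquad \calF(v)=\int_\Omega\A\nabla v\cdot\nabla v\dd x ,
\]
with $\calF=+\infty$ outside $H^1(\Omega)$. We write $\calF_h(\cdot,\cdot)$ and $\calF(\cdot,\cdot)$ for the bilinear forms.

The `cosh' gradient structure of \eqref{fKh} \cite{MPR,PRST} consists of the relative entropy and a dual dissipation potential. For $\rho=u\pi^h$,
\[
\calE_h(\rho)=\sum_K\phi(u_K)\pi^h_K,\qquad \calR_h^*(\rho,\xi)=\frac12\sum_{K,L}\vartheta^h_{KL}\sqrt{u_Ku_L}\,\Psi^*(\xi_{KL}),
\]
where $\phi(s)=s\log s-s+1$ and $\Psi^*(\xi)=4(\cosh(\xi/2)-1)$. Let $\calR_h$ be the Legendre transform of $\calR_h^*$ in $\xi$, and let $\calD_h(\rho)=2\calF_h(\sqrt u)$ be the Fisher information. Solutions of \eqref{fKh} are the zeros of the energy-dissipation functional
\[
\calI_h(\rho,j)=\int_0^T\bigl[\calR_h(\rho_t,j_t)+\calD_h(\rho_t)\bigr]\dd t+\calE_h(\rho_T)-\calE_h(\rho_0),
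\]
defined on density-flux pairs that satisfy the discrete continuity equation. We answer three questions.
\begin{enumerate}[label=(\alph*)]
\item \emph{When does the gradient structure converge?} Exactly when the laws do. In that case we obtain full $\Gamma$-convergence (Theorem~\ref{thA}).
\item \emph{Which explicit conditions ensure a diffusive limit?} Averaged bounds on the conductances and resistances suffice, together with a non-concentration condition that cannot be omitted (Theorem~\ref{thB} and Example~\ref{ex_sharp}).
\item \emph{What is the limit tensor?} It is the jump covariance of suitably corrected nodes. It is given by the formula of \cite{HT} if and only if the local drift vanishes in a weak sense (Theorem~\ref{thC}).
\end{enumerate}

\subsubsection*{Outline of strategy}
The proof has three steps.
\begin{enumerate}
\item \emph{Compactness of the Dirichlet forms.} The bound on the resistances gives a $BV$ estimate on any tessellation. A discrete div-curl argument then shows that the $\Gamma$-limit of $\calF_h$ is local.
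\item \emph{Lim\,inf inequalities.} Smooth functions are no longer optimal test functions for $\calR_h^*$, so we use recovery sequences of $\calF_h$. An algebraic identity shows that their large jumps carry no energy, which makes $\Psi^*$ asymptotically quadratic. A cut-off in the logarithm of the density removes the region where the density is large, at a cost paid by the Fisher information.
\item \emph{Recovery sequences.} Minimizers of linear perturbations of the functional are products of a forward and a backward solution, so they converge. Convex duality and a chain rule for rough coefficients extend this to all curves.
\end{enumerate}

Several ingredients are known. The equivalence of Mosco convergence and semigroup convergence is due to Mosco \cite{Mo} and, for varying spaces, to Kuwae and Shioya \cite{KS}; the new part of Theorem~\ref{thA} is the equivalence with convergence of the gradient structure. A Hilbert-space analogue of one implication, for convex energies, is in \cite{ABB}. Step 1 adapts the method of Murat and Tartar \cite{MT}, and the role of equi-integrability goes back to Carbone and Sbordone \cite{CS}. The use of convex conjugates and Schr\"odinger bridges in Step 3 comes from large deviations \cite{DG,Le}.

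We consider initial laws with bounded entropy and non-degenerate diffusive limits. Walks started from a single cell, as in \cite{BG}, and limits with transmission conditions, as in \cite{FM,LMPR}, are not treated.

\subsubsection*{Outline of the paper}
Section~\ref{sec_main} contains the assumptions, the main results and examples. Section~\ref{sec_gf} recalls the two gradient structures. Section~\ref{sec_compact} proves compactness of the Dirichlet forms, and Section~\ref{sec_gamma} treats the dual dissipation potential and the Fisher information. The main theorems are proved in Section~\ref{sec_result}, with one density lemma deferred to Appendix~\ref{app}.

\section{Assumptions and Main Results}\label{sec_main}

Throughout, $h$ runs through a sequence tending to $0$, and $C$ denotes constants independent of $h$. Sums without a range run over all ordered pairs $(K,L)$ of cells.

\subsection{Tessellations}
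A tessellation $\calT^h$ is a finite family of disjoint open convex subsets of $\Omega$, of diameter at most $h$, that cover $\Omega$ up to a null set. We make no further assumption on the cells. Let $\Sigma^h$ be the set of ordered pairs that share a face $(K|L)$ of area $|(K|L)|>0$, and let $n_{KL}$ be the unit normal pointing from $K$ to $L$.

Each cell carries an arbitrary node $x_K\in\overline K$, and $\ell_{KL}:=|x_L-x_K|$. We regard $\varphi\in C(\cO)$ as a function on $\calT^h$ by $\varphi_K=\varphi(x_K)$, and a measure $\rho^h$ on $\calT^h$ as the measure $\sum_K\rho^h_K\delta_{x_K}$ on $\cO$. The reconstructions of a function, of $\pi^h$ and of a flux are
\[
\hat v^h=\sum_Kv^h_K\Ind_K,\qquad \hat\pi^h=\sum_K\frac{\pi^h_K}{|K|}\Ind_K\dd x,\qquad \hat\jmath^h=\sum j^h_{KL}(x_L-x_K)\,\delta_{x_K}.
\]

\subsection{Relations between jump intensities and tessellation}
Theorem~\ref{thA} needs only the following assumption. In particular, it allows jumps between any two cells.

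\assumption{\textbf{Stationary measures.} There is a density $p>0$ with $p,1/p\in L^\infty(\Omega)$ such that
\begin{equation}\label{Cpi}\tag{C$\pi$}
\pi^h\to\pi:=p\dd x\quad\text{narrowly}.
\end{equation}}

The explicit conditions of Theorem~\ref{thB} involve a covariance and a resistance, both matrix-valued measures on $\cO$:
\[
\bS^h:=\frac12\sum\vartheta^h_{KL}\,(x_L-x_K)\otimes(x_L-x_K)\,\delta_{x_K},\qquad
\B^h:=\frac12\sum_{(K,L)\in\Sigma^h}\frac{|(K|L)|^2}{\vartheta^h_{KL}}\,n_{KL}\otimes n_{KL}\,\delta_{x_K}.
\]

\assumption{\textbf{Averaged ellipticity.} We have $\vartheta^h>0$ on $\Sigma^h$, and $\vartheta^h_{KL}=0$ if $\ell_{KL}>2h$. There is $\Lambda<\infty$ such that, for all $\zeta\in C(\cO)$ with $\zeta\ge0$,
\begin{equation}\label{AE}\tag{AE}
\limsup_{h\to0}\int\zeta\dd\tr\bS^h\le\Lambda\int_\Omega\zeta\dd x,\qquad
\limsup_{h\to0}\int\zeta\dd\tr\B^h\le\Lambda\int_\Omega\zeta\dd x .
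\end{equation}}

\assumption{\textbf{Non-concentration.} For all sets of cells $S_h\subset\calT^h$ whose total volume tends to $0$,
\begin{equation}\label{NC}\tag{NC}
\sum_{K\in S_h}\pi^h_K\to0\qquad\text{and}\qquad\sum_{K,L\in S_h}\vartheta^h_{KL}\ell_{KL}^2\to0 .
\end{equation}}

Given \eqref{Cpi}, the first half of \eqref{NC} says that the densities of $\hat\pi^h$ are equi-integrable, so that they converge to $p$ weakly in $L^1(\Omega)$. Statements about reconstructed fluxes also use the bound
\begin{equation}\label{UB}\tag{UB}
\sup_h\max_K\sum_L\kappa^h_{KL}\ell_{KL}^2<\infty .
\end{equation}

\subsection{Main results}
A \emph{conductivity} is a measurable field $\A$ of symmetric positive definite matrices with $\A,\A^{-1}\in L^\infty$. For $\rho=u\pi$ and $j\in L^1(\Omega;\R^d)$ put
\[
\calE(\rho)=\int_\Omega\phi(u)\dd\pi,\qquad \calD(\rho)=2\calF(\sqrt u),\qquad \calR(\rho,j)=\frac12\int_\Omega\frac{\A^{-1}j\cdot j}{u}\dd x ,
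\]
with $0/0=0$. These functionals are $+\infty$ if $\rho\not\ll\pi$. For a curve $\rho$ on $[0,T]$, let $\calA_h(\rho)$ be the infimum of $\int_0^T\calR_h(\rho_t,j_t)\dd t$ over all fluxes satisfying the continuity equation, and set
\[
\calJ_h(\rho):=\calA_h(\rho)+\int_0^T\calD_h(\rho_t)\dd t+\calE_h(\rho_0)+\calE_h(\rho_T)=\inf_j\calI_h(\rho,j)+2\calE_h(\rho_0).
\]
The functionals $\calI$, $\calA$ and $\calJ$ are built from $\calE,\calD,\calR$ in the same way. Convergence of curves is understood in $C([0,T];\calP(\cO))$, with the narrow topology on $\calP(\cO)$.

\begin{mainthm}\label{thA}
Assume \eqref{Cpi}, and let $\A$ be a conductivity. The following are equivalent.
\begin{enumerate}
\item Whenever $\sup_h\calE_h(\bar\rho^h)<\infty$ and $\bar\rho^h\to\bar\rho$ narrowly, the solutions of \eqref{fKh} with data $\bar\rho^h$ converge narrowly, at every time, to the solution of \eqref{fK} with datum $\bar\rho$.
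\item $\calF_h$ converges to $\calF$ in the sense of Mosco (Definition~\ref{def_mosco}).
\item For every $T>0$ the gradient structures converge in the following sense.
\begin{enumerate}[label=(\roman*)]
\item Every sequence of curves with $\sup_h\calJ_h(\rho^h)<\infty$ has a convergent subsequence.
\item If $\sup_h\calJ_h(\rho^h)<\infty$ and $\rho^h\to\rho$, then $\calE(\rho_t)\le\liminf_h\calE_h(\rho^h_t)$ for all $t$, and
\[
\calA(\rho)\le\liminf_{h\to0}\calA_h(\rho^h),\qquad\int_0^T\calD(\rho_t)\dd t\le\liminf_{h\to0}\int_0^T\calD_h(\rho^h_t)\dd t .
\]
\item If $\calJ(\rho)<\infty$, there are curves $\rho^h\to\rho$ along which each of the four terms of $\calJ_h(\rho^h)$ converges to the corresponding term of $\calJ(\rho)$.
\end{enumerate}
\end{enumerate}
\end{mainthm}

\begin{mainthm}\label{thB}
Assume \eqref{Cpi}, \eqref{AE} and \eqref{NC}. Then there are a subsequence and a conductivity with $\Lambda^{-1}\Id\le\A\le\Lambda\,\Id$ for which all statements of Theorem~\ref{thA} hold. Along this subsequence:
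\begin{enumerate}
\item The solutions in Theorem~\ref{thA}(1) satisfy $\int_\Omega|\hat u^h_t-u_t|\dd\hat\pi^h\to0$ for every $t>0$.
\item Assume \eqref{UB}. Let $(\rho^h,j^h)$ be any density-flux pairs with $\calI_h(\rho^h,j^h)+\calE_h(\rho^h_0)\le C$. Then, along a further subsequence, $\rho^h\to\rho$ and $\hat\jmath^h_t\dd t\weak^*j\dd x\dd t$ on $[0,T]\times\cO$. Along every such subsequence, $(\rho,j)$ solves the continuity equation and
\[
\int_0^T\calR(\rho_t,j_t)\dd t\le\liminf_{h\to0}\int_0^T\calR_h(\rho^h_t,j^h_t)\dd t .
\]
If also $\calE_h(\rho^h_0)\to\calE(\rho_0)$, then $\calI(\rho,j)\le\liminf_h\calI_h(\rho^h,j^h)$.
\item Assume \eqref{UB}. The fluxes of the solutions in Theorem~\ref{thA}(1) converge in this sense to $j=-\A\nabla u$, and $\calI(\rho,j)=0$.
\end{enumerate}
\end{mainthm}

By \eqref{AE}, we may choose the subsequence so that $\bS^h\weak^*\bS\dd x$ and $\B^h\weak^*\B\dd x$ with $\bS,\B\le\Lambda\,\Id$. The tensor proposed in \cite{HT} corresponds to $\A=\bS$.

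\begin{mainthm}\label{thC}
Along the subsequence of Theorem~\ref{thB} the following hold.
\begin{enumerate}
\item $\B^{-1}\le\A\le\bS$ almost everywhere.
\item Let $\chi^h=(1-\varepsilon_hQ_h)^{-1}x$, where $x$ is the coordinate map and $\varepsilon_h\to0$ sufficiently slowly. Then
\[
\frac12\sum\vartheta^h_{KL}\,\dnabla\chi^h_{KL}\otimes\dnabla\chi^h_{KL}\,\delta_{x_K}\weak^*\A\dd x .
\]
\item $\A=\bS$ if and only if
\begin{equation}\label{AZ}\tag{AZ}
\sum_Kw^h_K\sum_L\vartheta^h_{KL}(x_L-x_K)\to0
\end{equation}
for all uniformly bounded $w^h$ with $\hat w^h\to0$ in $L^1(\Omega)$ and $\sup_h\calF_h(w^h)<\infty$.
\item The zero-local-average assumption, that $\sum_L\vartheta^h_{KL}(x_L-x_K)=0$ whenever $\overline K\cap\partial\Omega=\emptyset$, implies \eqref{AZ} and $\Div\A=0$ in $\Omega$.
\end{enumerate}
\end{mainthm}

\begin{remark}[Comparison with \cite{HT}]
In \cite{HT} the nodes are barycenters, jumps occur only across faces, each cell contains a ball of radius $ch$ around its node, the densities of $\hat\pi^h$ are bounded above and below, and $\vartheta^h_{KL}$ is comparable to $|(K|L)|/\ell_{KL}$. Both terms $\vartheta^h_{KL}\ell_{KL}^2$ and $|(K|L)|^2/\vartheta^h_{KL}$ are then at most $Ch|(K|L)|$, and $h\sum_L|(K|L)|\le C|K|$. Hence \eqref{AE}, \eqref{NC} and \eqref{UB} hold, and \eqref{Cpi} holds along a subsequence. So Theorem~\ref{thB} applies without zero-local-average, strong convergence of $\hat\pi^h$, or regularity of $V$. Strong convergence at $t=0$ is of course a condition on the data.

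The flux reconstruction of \cite{HT} replaces $(x_L-x_K)\delta_{x_K}$ by a measure with the same total mass and total variation $O(h)$, supported within $O(h)$ of $x_K$. In their setting $\ell_{KL}\ge2ch$, so it has the same limits as ours. Some of our constants differ from theirs by powers of two; we normalize so that \eqref{fKh} converges to \eqref{fK} without a time change.
\end{remark}

\subsection{Examples}

\begin{example}[Alternating conductances]
Divide $(0,1)$ into cells of length $h$, with $\pi^h_K=h$, and let $\vartheta^h$ alternate between $a/h$ and $b/h$. Then $\bS=(a+b)/2$ and $\B=(a^{-1}+b^{-1})/2$. The function with increments $1/(\B\vartheta^h)$ converges to $x$, and its energy tends to $1/\B$. Hence $\int\A\dd x\le1/\B$, and Theorem~\ref{thC}(1) gives $\A=1/\B$. For $a\neq b$ the formula $\A=\bS$ fails, although all assumptions of \cite{HT} except zero-local-average hold.
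\end{example}

\begin{example}[Arbitrary orthogonal meshes]
Suppose that $x_L-x_K=\ell_{KL}n_{KL}\ne0$ on $\Sigma^h$. Let $V\in C(\cO)$, let $\pi^h_K=\int_Ke^{-V}\dd x$ have total mass one, and allow only jumps across faces, with
\[
\vartheta^h_{KL}=e^{-(V(x_K)+V(x_L))/2}\,|(K|L)|/\ell_{KL}.
\]
The double pyramid with base $(K|L)$ and tips $x_K,x_L$ lies in $\overline K\cup\overline L$ and has volume $|(K|L)|\ell_{KL}/d$. These pyramids do not overlap, which gives \eqref{AE} and \eqref{NC}. The derivative of $\sum_Kx_K\Ind_K$ converges to $\Id$ in distributions, that is,
\[
\frac12\sum_{\Sigma^h}|(K|L)|\,\ell_{KL}\,n_{KL}\otimes n_{KL}\,\delta_{x_K}\weak^*\Id\dd x .
\]
So $\bS=\B^{-1}=e^{-V}\Id$. Thus $\T=\Id$, and Theorem~\ref{thA} holds for the whole sequence with no mesh regularity. For the Voronoi tessellation of any point set, the two halves of each pyramid have equal volume, so \eqref{UB} holds too.
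\end{example}

\begin{example}[Random conductances]
Divide $(0,1)^d$ into cubes of side $1/n$, with $\pi^h_K=|K|$ and $\vartheta^h=n^{2-d}\omega$. Let $\omega$ be a stationary ergodic field on the edges of $\mathbb Z^d$ such that $\omega$ and $1/\omega$ have finite means. The ergodic theorem, applied to $\omega$, $1/\omega$ and $\omega\Ind_{\omega>M}$, gives \eqref{AE} and \eqref{NC} almost surely. Hence Theorem~\ref{thB} applies under the first-moment conditions of the static result \cite{NSS}.
\end{example}

\begin{example}[Non-concentration cannot be omitted]\label{ex_sharp}
Divide $(0,1)^2$ into squares of side $1/n$, and put $h=2/n$. Cut each square into a pentagon and a triangle with legs $n^{-3}$ at its lower left corner. Let $\pi^h_K=|K|$. Put $\vartheta^h=1$ between the pentagons of adjacent squares and between the triangles of adjacent squares. Put $\vartheta^h=n^{-2}$ across the faces of the triangles. Then \eqref{Cpi}, \eqref{AE} and the first half of \eqref{NC} hold.

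Suppose a subsequence of $\calF_h$ Mosco converges to $\calF$ for some conductivity $\A$. Using $\varphi\in C^1(\cO)$ on the pentagons and $0$ on the triangles gives $\calF(\varphi)\le\int(|\nabla\varphi|^2+3\varphi^2)\dd x$. So $\A\le\Id$ by Lemma~\ref{lem_osc}. On the other hand, restrict a recovery sequence for $x_1$ to the pentagons and to the triangles. Both restrictions have bounded energy on the square lattice, so along a subsequence they converge in $L^2$, to $x_1$ and to some $w\in H^1$. Therefore
\[
\calF(x_1)\ge1+\int_\Omega\bigl(|\nabla w|^2+|w-x_1|^2\bigr)\dd x>1,
\]
a contradiction. By Theorem~\ref{thA}, no subsequence has a non-degenerate diffusive limit.
\end{example}

\section{Gradient structures: discrete and continuous}\label{sec_gf}

\subsection{Generalized gradient structure for random walks}
Write $\langle j,\xi\rangle=\sum j_{KL}\xi_{KL}$ and $P^h_t=e^{tQ_h}$. A pair $(\rho,j)$ belongs to $\CE_h$ if $\rho:[0,T]\to\calP(\calT^h)$ is absolutely continuous, $j$ is integrable in time, and
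\[
\frac{\dd}{\dd t}\langle\varphi,\rho_t\rangle=\langle j_t,\dnabla\varphi\rangle\qquad\text{for all }\varphi:\calT^h\to\R .
\]
The potential $\calR_h$ is a sum of nonnegative terms, one for each ordered pair. Since $\sqrt{ab}$ is concave, $\calR_h$ is jointly convex and $\calD_h$ is convex. Hence $\calJ_h$ is convex. Expanding both sides gives
\begin{equation}\label{eq_RD}
\calR_h^*(\rho,\dnabla\varphi)-\calD_h(\rho)=-2\calF_h\bigl(\sqrt u\,e^{\varphi/2},\sqrt u\,e^{-\varphi/2}\bigr).
\end{equation}
In particular, $\calR_h^*(\rho,\dnabla\log(u+\delta))\le2\calF_h(\sqrt{u+\delta})\le\calD_h(\rho)$ for $\delta>0$. Differentiating $\sum_K\phi(u_K+\delta)\pi^h_K$ in time, using Fenchel's inequality, and letting $\delta\to0$ gives
\begin{equation}\label{eq_CRh}
|\calE_h(\rho_t)-\calE_h(\rho_s)|\le\int_s^t\bigl[\calR_h(\rho_r,j_r)+\calD_h(\rho_r)\bigr]\dd r .
\end{equation}
Thus $\calI_h\ge0$, and $\sup_t\calE_h(\rho_t)\le\calJ_h(\rho)$. Solutions of \eqref{fKh}, with the flux $j=-\frac12\vartheta^h\dnabla u$, satisfy $\calI_h=0$. They are the generalized gradient flow solutions of \cite{HT,PRST}.

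\subsection{Gradient structure for continuous diffusion}
A pair $(\rho,j)$ belongs to $\CE$ if $\rho\in C([0,T];\calP(\cO))$, $j\in L^1((0,T)\times\Omega;\R^d)$, and
\[
\langle\varphi,\rho_t-\rho_s\rangle=\int_s^t\!\!\int_\Omega j\cdot\nabla\varphi\dd x\dd r\qquad\text{for all }\varphi\in C^1(\cO),\ s<t .
\]
Let $Q$ and $P_t$ be the generator and the semigroup of $\calF$ on $L^2(\pi)$. The semigroup is Markovian and conservative. For $t>0$ it maps $L^1$ boundedly into $H^1\cap L^\infty$, see \cite[Chapter 2]{Da}. The solution of \eqref{fK} with datum $u_0\pi$ is $\rho_t=(P_tu_0)\pi$. With $j=-\A\nabla u$ it belongs to $\CE$ when $\calE(\rho_0)<\infty$, and
\begin{equation}\label{eq_EDI}
\int_0^t\bigl[\calR(\rho_r,j_r)+\calD(\rho_r)\bigr]\dd r+\calE(\rho_t)\le\calE(\rho_0).
\end{equation}
Indeed, $\calR=\calD$ along this pair, and $\frac{\dd}{\dd t}\calE=-2\calD$ if $u_0$ is bounded away from $0$ and $\infty$. The general case follows by truncation and lower semicontinuity.

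\section{Continuous reconstruction and compactness}\label{sec_compact}

\subsection{Convergence of discrete functions}
Assume \eqref{Cpi}. Following \cite{KS}, we say that $v^h\to v\in L^2(\pi)$ \emph{strongly} if
\[
\lim_{n\to\infty}\limsup_{h\to0}\|v^h-\varphi_n\|_{L^2(\pi^h)}=0
\]
for one, and then every, sequence $\varphi_n\in C(\cO)$ converging to $v$ in $L^2(\pi)$. We say that $v^h\weak v$ \emph{weakly} if $v^h$ is bounded in $L^2(\pi^h)$ and $v^h\pi^h\weak^*v\pi$.

The usual Hilbert-space rules hold. Bounded sequences have weakly convergent subsequences. Weak convergence together with convergence of norms is strong convergence. The scalar product of a weakly and a strongly convergent sequence converges. From the definition, continuous functions of finitely many uniformly bounded, strongly convergent sequences converge strongly. Multiplying by such a sequence therefore preserves weak convergence.

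\begin{definition}\label{def_mosco}
$\calF_h$ \emph{Mosco converges} to $\calF$ if two conditions hold. First, $\calF(v)\le\liminf_h\calF_h(v^h)$ whenever $v^h\weak v$. Second, every $v$ has a \emph{recovery sequence}, that is, $v^h\to v$ strongly with $\calF_h(v^h)\to\calF(v)$.
\end{definition}

\begin{theorem}[{\cite[Theorem 2.4]{KS}}]\label{th_KS}
$\calF_h$ Mosco converges to $\calF$ if and only if $P^h_tv^h\to P_tv$ strongly for all $t>0$ whenever $v^h\to v$ strongly.
\end{theorem}

Truncation decreases $\calF_h$, so bounded functions have recovery sequences with the same bounds. If $v^h$ is a recovery sequence for $v\in H^1(\Omega)$, then
\begin{equation}\label{eq_pair}
\calF_h(v^h,z^h)\to\calF(v,z)\qquad\text{whenever }z^h\weak z\text{ and }\sup_h\calF_h(z^h)<\infty .
\end{equation}
To see this, apply the lower bound to $v^h+\varepsilon z^h$ and let $\varepsilon\to0^\pm$. The same argument works for the $\Gamma$-limit of $\calF_h$ in $L^1(\Omega)$, when $\hat z^h\to z$ in $L^1(\Omega)$.

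If $\rho^h=u^h\pi^h$ are probability measures with bounded entropy, then $\rho^h(u^h>M)\le C/\log M$. Hence
\begin{equation}\label{eq_ent}
\langle|z|,\rho^h\rangle\le M\|z\|_{L^1(\pi^h)}+C\|z\|_\infty/\log M\qquad\text{for all }M\ge2 .
\end{equation}
If moreover $\rho^h\to\rho$ narrowly, then $\calE(\rho)\le\liminf_h\calE_h(\rho^h)$ by \cite[Lemma 9.4.3]{AGS}. By \eqref{eq_ent}, also $\langle z^h,\rho^h\rangle\to\langle z,\rho\rangle$ for all uniformly bounded $z^h\to z$ strongly.

\subsection{Compactness}
We begin with a standard localization lemma.

\begin{lemma}\label{lem_osc}
Let $G\in L^1(\Omega)$ be a symmetric matrix field with $\int(G\nabla\varphi\cdot\nabla\varphi+C\varphi^2)\dd x\ge0$ for all $\varphi\in C^1(\cO)$. Then $G\ge0$ almost everywhere.
\end{lemma}
\begin{proof}
Add the inequalities for $n^{-1}\zeta\cos(ne\cdot x)$ and $n^{-1}\zeta\sin(ne\cdot x)$, and let $n\to\infty$. This gives $\int\zeta^2Ge\cdot e\dd x\ge0$ for all $\zeta\in C^1(\cO)$ and $e\in\R^d$.
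\end{proof}

In the rest of this section we assume \eqref{Cpi}, \eqref{AE} and \eqref{NC}, and we pass to a subsequence along which $\bS^h$ and $\B^h$ converge.

\begin{lemma}\label{lem_BV}
Let $v^h$ be uniformly bounded with $\sup_h\calF_h(v^h)<\infty$.
\begin{enumerate}[label=(\roman*)]
\item The sequence $\hat v^h$ is relatively compact in $L^1(\Omega)$.
\item If $\hat v^h\to v$ in $L^1(\Omega)$, then $\int|\hat v^h-v|\dd\hat\pi^h\to0$ and $v^h\to v$ strongly.
\item If $\hat v^h\to0$ in $L^1(\Omega)$, then $\sum\vartheta^h_{KL}\ell_{KL}^2|v^h_K|^2\to0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By Cauchy--Schwarz,
\begin{equation}\label{eq_BV}
|D\hat v^h|(\Omega)=\frac12\sum_{\Sigma^h}|(K|L)|\,|\dnabla v^h_{KL}|\le\bigl(\tr\B^h(\cO)\bigr)^{1/2}\calF_h(v^h)^{1/2}.
\end{equation}
This proves (i). Part (ii) follows from the weak $L^1$ convergence, and hence equi-integrability, of the densities of $\hat\pi^h$.

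For (iii), fix $\varepsilon>0$. The volume of $S_h=\{K:|v^h_K|>\varepsilon\}$ tends to $0$, so the pairs in $S_h\times S_h$ contribute $o(1)$ by \eqref{NC}. For all other pairs, $|v^h_K|\le\varepsilon+|\dnabla v^h_{KL}|$. Since $\ell_{KL}\le2h$, these contribute at most $C\varepsilon^2+Ch^2\calF_h(v^h)$.
\end{proof}

\begin{theorem}[Compactness of the Dirichlet forms]\label{th_compact}
A subsequence of $\calF_h$ converges to $\calF$, in the sense of Mosco and in the sense of $\Gamma$-convergence in $L^1(\Omega)$, for a conductivity $\A$ with $\B^{-1}\le\A\le\bS$.
\end{theorem}
\begin{proof}
\emph{Step 1: Bounds.} Extend $\calF_h$ to $L^1(\Omega)$ by $+\infty$ outside the piecewise constant functions. A subsequence $\Gamma$-converges to a lower semicontinuous quadratic form $\calF_\infty$ \cite[Theorems 8.5 and 11.10]{DM}. For $\varphi\in C^1(\cO)$ we have $\dnabla\varphi_{KL}=\nabla\varphi(x_K)\cdot(x_L-x_K)+o(\ell_{KL})$, uniformly. Therefore
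\begin{equation}\label{eq_up}
\calF_\infty(\varphi)\le\lim_{h\to0}\calF_h(\varphi)=\int_\Omega\bS\nabla\varphi\cdot\nabla\varphi\dd x .
\end{equation}
Let $\hat v^h\to v$ with bounded energy, and let $\zeta\in C^1_c(\Omega;\R^d)$. By \eqref{eq_BV} and Young's inequality,
\[
-2\int\hat v^h\Div\zeta\dd x=\sum_{\Sigma^h}|(K|L)|\,\dnabla v^h_{KL}\,n_{KL}\cdot\zeta(x_K)+O(h)\le\calF_h(v^h)+\int\zeta\cdot\dd\B^h\,\zeta+O(h).
\]
Since $\B\le\Lambda\,\Id$, it follows that $v\in H^1(\Omega)$ whenever $\calF_\infty(v)<\infty$, and that
\begin{equation}\label{eq_low}
\int_\Omega\bigl(2\nabla v\cdot\zeta-\B\zeta\cdot\zeta\bigr)\dd x\le\calF_\infty(v)\qquad\text{for all }\zeta\in L^2(\Omega;\R^d).
\end{equation}
By \eqref{eq_up}, \eqref{eq_low} and lower semicontinuity, $\calF_\infty$ has domain $H^1(\Omega)$. On it, $\Lambda^{-1}\|\nabla v\|_2^2\le\calF_\infty(v)\le\Lambda\|\nabla v\|_2^2$.

\emph{Step 2: Locality.} Let $v\in C^1(\cO)$, with a uniformly bounded $\Gamma$-recovery sequence $v^h$. Along a subsequence,
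\[
\frac12\sum\vartheta^h_{KL}\,\dnabla v^h_{KL}\,(x_L-x_K)\,\delta_{x_K}\weak^*\sigma_v\dd x ,
\]
where $\sigma_v\in L^2(\Omega;\R^d)$ by Cauchy--Schwarz and \eqref{AE}. By \eqref{eq_pair},
\begin{equation}\label{eq_sigma}
\calF_\infty(v,\varphi)=\lim_{h\to0}\calF_h(v^h,\varphi)=\int_\Omega\sigma_v\cdot\nabla\varphi\dd x\qquad\text{for all }\varphi\in C^1(\cO).
\end{equation}
Fix such sequences $\chi^h_k$ and limits $\sigma_k$ once and for all for the coordinates $x_k$, $k=1,\dots,d$. Write $\bar v_{KL}=(v_K+v_L)/2$. For $\zeta\in C^1(\cO)$, the discrete product rule gives
\[
\calF_h(v^h,\zeta\chi^h_k)-\calF_h(\chi^h_k,\zeta v^h)=\frac12\sum\vartheta^h\,\dnabla\zeta\,\bigl(\bar\chi^h_k\,\dnabla v^h-\bar v^h\,\dnabla\chi^h_k\bigr).
\]
By Cauchy--Schwarz and Lemma~\ref{lem_BV}(iii), we may replace $\bar\chi^h_k$ and $\bar v^h$ on the right by the values of $x_k$ and $v$ at the node $x_K$, with an error $o(1)$. Using \eqref{eq_pair} and \eqref{eq_sigma} on the left, we obtain
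\[
\int\bigl(\sigma_v\cdot\nabla(\zeta x_k)-\sigma_k\cdot\nabla(\zeta v)\bigr)\dd x=\int\nabla\zeta\cdot(x_k\sigma_v-v\sigma_k)\dd x .
\]
Hence $\sigma_v\cdot e_k=\sigma_k\cdot\nabla v$. In other words, $\sigma_v=\A\nabla v$, where $\A$ has rows $\sigma_k$. Taking $v=x_i$ and $v^h=\chi^h_i$ shows that $\A$ is symmetric. By \eqref{eq_sigma}, $\calF_\infty=\calF$ on $C^1(\cO)$.

Step 1 and Lemma~\ref{lem_osc} give $\Lambda^{-1}\Id\le\A\le\bS$, so $\calF_\infty=\calF$ on $H^1(\Omega)$ by density. Taking $\zeta=\A\nabla v$ in \eqref{eq_low} and using Lemma~\ref{lem_osc} again gives $\A\le\A\B\A$. This is $\B^{-1}\le\A$.

\emph{Step 3: Mosco convergence.} For bounded $v$, a uniformly bounded $\Gamma$-recovery sequence converges strongly by Lemma~\ref{lem_BV}(ii). General $v$ follow by truncation and a diagonal argument.

For the lower bound, let $v^h\weak v$, and pass to a subsequence along which $\calF_h(v^h)$ tends to its lower limit, assumed finite. Along a further subsequence, the truncation of $v^h$ at each level $M\in\N$ converges in $L^1(\Omega)$, hence strongly, to some $v_M$. We have $\calF(v_M)\le\lim_h\calF_h(v^h)$. The $L^2(\pi^h)$ bound on $v^h$ gives $\|v-v_M\|_{L^1(\pi)}\le C/M$, and we conclude by lower semicontinuity.
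\end{proof}

\section{Gamma-convergence results}\label{sec_gamma}

In this section we assume only \eqref{Cpi} and Mosco convergence of $\calF_h$ to $\calF$. No geometric information is used.

\subsection{Energy of recovery sequences}
Locality of the limit rules out large jumps in recovery sequences.

\begin{lemma}\label{lem_energy}
Let $\varphi^h$ be a uniformly bounded recovery sequence for $\varphi\in H^1(\Omega)$. Then $\sum\vartheta^h|\dnabla\varphi^h|^4\to0$. Moreover, if $w^h\weak w$ is uniformly bounded with $\sup_h\calF_h(w^h)<\infty$, then
\[
\frac12\sum\vartheta^h_{KL}\,w^h_K\,|\dnabla\varphi^h_{KL}|^2\to\int_\Omega w\,\A\nabla\varphi\cdot\nabla\varphi\dd x .
\]
\end{lemma}
\begin{proof}
The identity $(a-b)^4+3(a^2-b^2)^2=4(a-b)(a^3-b^3)$ and \eqref{eq_pair} give
\[
\frac12\sum\vartheta^h|\dnabla\varphi^h|^4+3\calF_h\bigl((\varphi^h)^2\bigr)=4\calF_h\bigl(\varphi^h,(\varphi^h)^3\bigr)\to4\calF(\varphi,\varphi^3)=3\calF(\varphi^2).
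\]
Since $\liminf_h\calF_h((\varphi^h)^2)\ge\calF(\varphi^2)$, the quartic term tends to $0$, and $(\varphi^h)^2$ is a recovery sequence for $\varphi^2$. The sum in the second claim equals
\[
\calF_h(\varphi^h,w^h\varphi^h)-\tfrac12\calF_h\bigl((\varphi^h)^2,w^h\bigr).
\]
By \eqref{eq_pair} this tends to $\calF(\varphi,w\varphi)-\frac12\calF(\varphi^2,w)$, which is the claimed limit.
\end{proof}

\subsection{Dual dissipation potential}
The next lemma allows unbounded densities. We use $\calR_h^*$ for nonnegative measures of any mass.

\begin{lemma}\label{lem_Rstar}
Let $v^h\ge0$ satisfy $\sup_h\calF_h(v^h)<\infty$ and $(v^h)^2\pi^h\to u\pi$ narrowly, with $u\in L^1(\pi)$. For every $\varphi\in C^1(\cO)$ there are $\psi^h\to\varphi$ strongly, with $|\psi^h|\le\|\varphi\|_\infty$, such that
\[
\limsup_{h\to0}\calR_h^*\bigl((v^h)^2\pi^h,\dnabla\psi^h\bigr)\le\frac12\int_\Omega u\,\A\nabla\varphi\cdot\nabla\varphi\dd x .
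\]
\end{lemma}
\begin{proof}
Take a recovery sequence with $|\varphi^h|\le\|\varphi\|_\infty$, and fix $M\ge2$. Let $\eta$ equal $1$ on $[0,\sqrt M]$, equal $0$ on $[M,\infty)$, and be affine in $\log s$ in between. Put
\[
\eta^h=\eta(v^h),\qquad\psi^{h,M}=\eta^h\varphi^h,\qquad w^h=(v^h\wedge M)^2 .
\]
By Chebyshev's inequality, $\|\psi^{h,M}-\varphi^h\|^2_{L^2(\pi^h)}\le C/M$.

On each pair $(K,L)$, the product rule gives $\dnabla\psi^{h,M}=a+b$ with
\[
a=(\eta^h_K\wedge\eta^h_L)\,\dnabla\varphi^h,\qquad|b|\le\|\varphi\|_\infty|\dnabla\eta^h| .
\]
Both terms are bounded, so for $\delta\in(0,1)$,
\[
\Psi^*(a+b)\le\tfrac{1+\delta}2a^2+Ca^4+C_\delta b^2,
\]
with constants independent of $M$. If $a\ne0$, then $v^h_K,v^h_L\le M$, and so $v^h_Kv^h_L\le\frac12(w^h_K+w^h_L)\le M^2$. The inequality $\sqrt{st}\,|\log s-\log t|\le|s-t|$ gives
\[
v^h_Kv^h_L\,|\dnabla\eta^h|^2\le4(\log M)^{-2}|\dnabla v^h|^2 .
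\]
Summing over all pairs,
\[
\calR_h^*\bigl((v^h)^2\pi^h,\dnabla\psi^{h,M}\bigr)\le\frac{1+\delta}4\sum\vartheta^h_{KL}w^h_K|\dnabla\varphi^h_{KL}|^2+CM^2\sum\vartheta^h|\dnabla\varphi^h|^4+\frac{C_\delta\calF_h(v^h)}{(\log M)^2}.
\]
The sequence $w^h$ is uniformly bounded and has bounded energy, and each of its weak limit points is at most $u$. By Lemma~\ref{lem_energy}, the upper limit of the right-hand side is at most
\[
\frac{1+\delta}2\int_\Omega u\,\A\nabla\varphi\cdot\nabla\varphi\dd x+\frac{C_\delta}{(\log M)^2}.
\]
Let $M\to\infty$ and then $\delta\to0$. A diagonal choice $\psi^h=\psi^{h,M_h}$ completes the proof.
\end{proof}

\subsection{Fisher information}
We need the lower bound under weak convergence of $u^h$, not of $\sqrt{u^h}$. The proof uses the Donsker--Varadhan form of the Fisher information.

\begin{lemma}\label{lem_Fisher}
If $\sup_h\calE_h(\rho^h)<\infty$ and $\rho^h\to\rho$ narrowly, then $\calD(\rho)\le\liminf_h\calD_h(\rho^h)$.
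\end{lemma}
\begin{proof}
Pass to a subsequence that realizes the lower limit and along which $u^h\wedge M\weak u_M$ for all $M\in\N$. By the entropy bound, $u_M\to u$ in $L^1(\pi)$. Fix $M$ and $\delta>0$, and put $z^h=u^h\wedge M+\delta$ and $g=\sqrt{u_M+\delta}$. Choose $g^h\to g$ strongly with $\sqrt\delta\le g^h\le\sqrt{M+\delta}$.

The kernel $\pi^h_KP^h_t(K,L)$ is symmetric and nonnegative, and $2\sqrt{z_Kz_L}\le z_Kg_L/g_K+z_Lg_K/g_L$. Hence, by the spectral theorem and Theorem~\ref{th_KS},
\begin{align*}
\calF_h(\sqrt{u^h})\ge\calF_h(\sqrt{z^h})&\ge\frac1t\bigl\langle\sqrt{z^h},(1-P^h_t)\sqrt{z^h}\bigr\rangle_{\pi^h}\\
&\ge\frac1t\Bigl\langle z^h,1-\frac{P^h_tg^h}{g^h}\Bigr\rangle_{\pi^h}\to\frac1t\langle g,(1-P_t)g\rangle_\pi .
\end{align*}
As $t\to0$ the right-hand side increases to $\calF(g)$. As $\delta\to0$ and $M\to\infty$ we have $g\to\sqrt u$ in $L^2(\pi)$, and $\calF$ is lower semicontinuous.
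\end{proof}

\section{Convergence result}\label{sec_result}

\subsection{Lim inf inequalities}

\begin{proposition}\label{prop_liminf}
Assume \eqref{Cpi} and Mosco convergence. Then (i) and (ii) of Theorem~\ref{thA}(3) hold.
\end{proposition}
\begin{proof}
Choose fluxes $j^h$ that realize $\calA_h(\rho^h)$ up to an error $h$. By \eqref{eq_CRh}, the entropies are bounded uniformly in $t$ and $h$. For $s<t$ put $v^h=(\int_s^tu^h_r\dd r)^{1/2}$. The triangle and Cauchy--Schwarz inequalities in $L^2(s,t)$ give
\begin{equation}\label{eq_avg}
2\calF_h(v^h)\le\int_s^t\calD_h(\rho^h_r)\dd r\le C,\qquad\int_s^t\sqrt{u^h_{r,K}u^h_{r,L}}\dd r\le v^h_Kv^h_L .
\end{equation}
Along a subsequence, $(v^h)^2\pi^h\to U\pi$ for some $U\in L^1(\pi)$ of mass $t-s$. Let $\varphi\in C^1(\cO)$, and take $\psi^h$ from Lemma~\ref{lem_Rstar}. For any $s\le s_h\le t_h\le t$, the continuity equation and Fenchel's inequality give
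\[
\langle\psi^h,\rho^h_{t_h}-\rho^h_{s_h}\rangle\le\int_s^t\calR_h(\rho^h_r,j^h_r)\dd r+\calR_h^*\bigl((v^h)^2\pi^h,\dnabla\psi^h\bigr).
\]
By \eqref{eq_ent}, $\psi^h$ may be replaced by $\varphi$ on the left. Thus
\begin{equation}\label{eq_key}
\langle\varphi,\rho^h_{t_h}-\rho^h_{s_h}\rangle\le\int_s^t\calR_h(\rho^h_r,j^h_r)\dd r+\frac12\int_\Omega U\A\nabla\varphi\cdot\nabla\varphi\dd x+o(1).
\end{equation}

\emph{Compactness.} Apply \eqref{eq_key} to $\pm(t-s)^{-1/2}\varphi$. This gives
\[
\limsup_{h\to0}|\langle\varphi,\rho^h_{t_h}-\rho^h_{s_h}\rangle|\le C_\varphi\sqrt{t-s}.
\]
Since the argument applies to every subsequence and every interval, the functions $t\mapsto\langle\varphi,\rho^h_t\rangle$ are equicontinuous. The Arzel\`a--Ascoli theorem gives (i).

\emph{Lower bounds.} Now let $\rho^h\to\rho$, so that $U=\int_s^tu_r\dd r$. The bound for the entropy was noted after \eqref{eq_ent}. The bound for the Fisher information follows from Lemma~\ref{lem_Fisher} and Fatou's lemma.

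Put $a=\liminf_h\calA_h(\rho^h)$. For a step function $\Phi=\sum_i\Ind_{(t_{i-1},t_i)}\varphi_i$ with values in $C^1(\cO)$, let $\lambda(\Phi)=\sum_i\langle\varphi_i,\rho_{t_i}-\rho_{t_{i-1}}\rangle$. Summing \eqref{eq_key} over the intervals gives
\[
\lambda(\Phi)\le a+\tfrac12\|\nabla\Phi\|^2,\qquad\text{where }\|\xi\|^2:=\iint u\,\A\xi\cdot\xi\dd x\dd t .
\]
By homogeneity, $|\lambda(\Phi)|\le\sqrt{2a}\,\|\nabla\Phi\|$. The Riesz theorem provides $\xi$ with $\|\xi\|^2\le2a$ and $\lambda(\Phi)=\iint u\,\A\xi\cdot\nabla\Phi$. Then $j=u\A\xi$ satisfies $(\rho,j)\in\CE$ and $\int_0^T\calR(\rho_t,j_t)\dd t\le a$.
\end{proof}

To bound the dissipation of a prescribed limit flux, we localize this argument.

\begin{proposition}\label{prop_flux}
Assume \eqref{Cpi}, Mosco convergence, \eqref{UB}, and $\vartheta^h_{KL}=0$ for $\ell_{KL}>2h$. Then Theorem~\ref{thB}(2) holds.
\end{proposition}
\begin{proof}
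By \eqref{eq_CRh}, the dissipation and the entropies are bounded. Let $z^h$ be uniformly bounded, and let $\beta>0$. Use Fenchel's inequality with $\xi_{KL}=\beta\,\mathrm{sign}(j^h_{KL})\ell_{KL}|z^h_K|$, which is $O(h)$. For small $h$, Cauchy--Schwarz and \eqref{UB} give
\begin{equation}\label{eq_TV}
\int_0^T\sum|j^h_{t,KL}|\,\ell_{KL}\,|z^h_K|\dd t\le\frac C\beta+C\beta\int_0^T\langle|z^h|^4,\rho^h_t\rangle^{1/2}\dd t .
\end{equation}
The same bound holds with $z^h_L$ in place of $z^h_K$. If $z^h\to0$ strongly, then the left-hand side tends to $0$, by \eqref{eq_ent} and then $\beta\to\infty$. With $z^h=1$, we see that $J^h:=\hat\jmath^h_t\dd t$ has bounded total variation.

Let $r^h_{t,KL}$ be the terms of $\calR_h(\rho^h_t,j^h_t)$. Pass to a subsequence that realizes the lower limit of $\int\calR_h\dd t$ and along which
\[
\rho^h\to\rho,\qquad J^h\weak^*J,\qquad|J^h|\weak^*\nu,\qquad\sum r^h_{t,KL}\,\delta_{x_K}\dd t\weak^*\mu .
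\]
Take $s<t$ outside the countable set of interior times charged by $\mu+\nu$. All integrals against $J$ and $\mu$ below are over $[s,t]\times\cO$. The discrete continuity equation gives $\langle\varphi,\rho_t-\rho_s\rangle=\int\nabla\varphi\cdot\dd J$ for $\varphi\in C^1(\cO)$.

Fix $e\in\R^d$ and $\theta\in C^1(\cO)$ with $\theta\ge0$. Put $\varphi=e\cdot x$ and $v^h=\theta\,(\int_s^tu^h_r\dd r)^{1/2}$. By \eqref{eq_avg} and \eqref{UB}, $v^h$ has bounded energy. Take $\psi^h$ from Lemma~\ref{lem_Rstar}, and multiply Fenchel's inequality on each pair by $\theta_K\theta_L$:
\[
\int_s^t\sum\theta_K\theta_L\,j^h_{KL}\dnabla\psi^h_{KL}\dd r\le\int_s^t\sum\theta_K\theta_L\,r^h_{KL}\dd r+\calR_h^*\bigl((v^h)^2\pi^h,\dnabla\psi^h\bigr).
\]
On the left we use the identity
\[
\theta_K\theta_L\dnabla\psi_{KL}=\dnabla(\theta^2\psi)_{KL}-(\theta_K\psi_K+\theta_L\psi_L)\dnabla\theta_{KL}.
\]
By the continuity equation, the first term contributes $\langle\theta^2\psi^h,\rho^h_t-\rho^h_s\rangle$, which tends to $\int\nabla(\theta^2\varphi)\cdot\dd J$. By \eqref{eq_TV} with $z^h=\psi^h-\varphi$, the second contributes $-\int2\theta\varphi\nabla\theta\cdot\dd J$ in the limit. Hence
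\[
\int\theta^2e\cdot\dd J\le\int\theta^2\dd\mu+\frac12\int_s^t\!\!\int_\Omega\theta^2u\,\A e\cdot e\dd x\dd r .
\]
Therefore $e\cdot J\le\mu+\frac12u\,\A e\cdot e\dd x\dd t$ as measures, for every $e$. Letting $|e|\to\infty$ shows that $J$ has no singular part. So $J=j\dd x\dd t$ and $(\rho,j)\in\CE$. Taking the supremum over rational $e$ gives $\mu\ge\frac1{2u}\A^{-1}j\cdot j\dd x\dd t$, which is the bound for $\calR$. The bound for $\calI$ follows with Proposition~\ref{prop_liminf}.
\end{proof}

\subsection{Chain rule}
Since $\A$ and $p$ are only measurable, geodesic convexity is not available. We prove the chain rule directly, in a stronger form that also yields uniqueness and the recovery sequences. Given $0=t_0<\dots<t_n=T$ and $g_0,\dots,g_n\in C(\cO)$, put
\begin{equation}\label{eq_f0}
f_0=e^{g_0}P_{t_1-t_0}\bigl(e^{g_1}P_{t_2-t_1}(\cdots e^{g_n})\bigr).
\end{equation}

\begin{theorem}\label{th_chain}
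Every $(\rho,j)\in\CE$ with $\calE(\rho_0)<\infty$ satisfies
\begin{equation}\label{eq_chain}
\calI(\rho,j)\ge2\sum_{i=0}^n\langle g_i,\rho_{t_i}\rangle-2\langle\log f_0,\rho_0\rangle .
\end{equation}
In particular $\calI\ge0$. Moreover, $\inf_j\calI(\rho,j)=0$ if and only if $\rho$ solves \eqref{fK}, and then $j=-\A\nabla u$ is the only flux with $\calI(\rho,j)=0$.
\end{theorem}
\begin{proof}
\emph{Step 1: Regular curves.} Suppose that $u\in C^1([0,T];L^1)$, that $\int\varphi\,\partial_tu_t\dd\pi=\int j_t\cdot\nabla\varphi\dd x$ for all $t$ and all $\varphi\in C^1(\cO)$, and that $\calR+\calD$ is bounded in time. Then $\calE(\rho_t)<\infty$ for all $t$, by the Sobolev inequality. We claim that, for $s<t$ and measurable $g$ bounded away from $0$ and $\infty$,
\begin{equation}\label{eq_one}
2\langle\log g,\rho_t\rangle-2\langle\log P_{t-s}g,\rho_s\rangle\le\int_s^t(\calR+\calD)\dd r+\calE(\rho_t)-\calE(\rho_s).
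\end{equation}
Summing this over the intervals $(t_{i-1},t_i)$ gives \eqref{eq_chain}.

Approximating $g$ by $(1-\delta Q)^{-1}g$, we may assume that $Qg$ is bounded. Put $f_r=P_{t-r}g$, so that $\partial_rf=-Qf$ is bounded. At a fixed time $r$, write
\[
v=\sqrt u,\qquad a=v\nabla\log f,\qquad b=\nabla v,\qquad|\xi|_\A^2=\A\xi\cdot\xi .
\]
Testing with $v_N^2/f\in H^1(\Omega)$, where $v_N=v\wedge N$, gives
\[
-\int v_N^2\frac{Qf}f\dd\pi=\int\bigl(2v_N\A\nabla\log f\cdot\nabla v_N-|v_N\nabla\log f|_\A^2\bigr)\dd x .
\]
By Young's inequality, $v_N\nabla\log f$ is bounded in $L^2$, uniformly in $N$ and $r$. So is $a$, and letting $N\to\infty$ gives
\begin{equation}\label{eq_cacc}
-\int u\frac{Qf}f\dd\pi=\int\bigl(2\A a\cdot b-|a|_\A^2\bigr)\dd x .
\end{equation}

For $M>1$, define $\phi_M$ by $\phi_M(1)=0$ and $\phi_M'(s)=\log((s\vee M^{-1})\wedge M)$. Then $\phi_M\uparrow\phi$. Put $E=\{M^{-1}<u<M\}$ and $\psi=2\log f-\phi_M'(u)$. We have $\psi\in H^1\cap L^\infty$ and $v\nabla\psi=2(a-\Ind_Eb)\in L^2$. By Lemma~\ref{lem_density}, $\psi$ is an admissible test function in the continuity equation. With \eqref{eq_cacc} and Young's inequality,
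\begin{align*}
\frac{\dd}{\dd r}\int\bigl(2u\log f-\phi_M(u)\bigr)\dd\pi
&=\int j\cdot\nabla\psi\dd x+\int\bigl(4\A a\cdot b-2|a|_\A^2\bigr)\dd x\\
&\le\calR+\int\bigl(2|a-\Ind_Eb|_\A^2+4\A a\cdot b-2|a|_\A^2\bigr)\dd x\\
&\le\calR+\calD+4\int_{\Omega\setminus E}\A a\cdot b\dd x .
\end{align*}
Integrate over $(s,t)$ and let $M\to\infty$. The last term vanishes by dominated convergence, because $a=0$ on $\{u=0\}$. This proves \eqref{eq_one}.

\emph{Step 2: General curves.} We may assume $\calI(\rho,j)<\infty$. Extend the pair to $t>T$ by the solution of \eqref{fK} starting from $\rho_T$. Extend it to $t<0$ by the time reversal of the solution starting from $\rho_0$. By \eqref{eq_EDI}, $\calR+\calD$ is locally integrable along the extension.

Convolve in time with a smooth probability kernel supported in $(-\varepsilon,\varepsilon)$, and call the result $(\rho^\varepsilon,j^\varepsilon)$. By Jensen's inequality, this pair is regular in the sense of Step 1 on $[-\varepsilon,T+\varepsilon]$, and
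\[
\int_{-\varepsilon}^{T+\varepsilon}\bigl[\calR(\rho^\varepsilon,j^\varepsilon)+\calD(\rho^\varepsilon)\bigr]\dd t\le\int_{-2\varepsilon}^{T+2\varepsilon}\bigl[\calR(\rho,j)+\calD(\rho)\bigr]\dd t,\qquad\calE(\rho^\varepsilon_{T+\varepsilon})\le\calE(\rho_T).
\]
Also $u^\varepsilon_{-\varepsilon}\to u_0$ in $L^1$, so $\liminf_\varepsilon\calE(\rho^\varepsilon_{-\varepsilon})\ge\calE(\rho_0)$. Apply Step 1 with $t_0$ and $t_n$ replaced by $-\varepsilon$ and $T+\varepsilon$. The corresponding functions \eqref{eq_f0} converge to $f_0$ in $L^2$ and are uniformly bounded away from $0$ and $\infty$. Letting $\varepsilon\to0$ gives \eqref{eq_chain}.

\emph{Step 3: Zeros.} Taking all $g_i=0$ gives $\calI\ge0$, and \eqref{eq_EDI} shows that solutions are zeros. Conversely, let $\inf_j\calI(\rho,j)=0$. Using a single nonzero function $\varepsilon\varphi$ at time $t$ in \eqref{eq_chain} gives
\[
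\varepsilon\langle\varphi,\rho_t\rangle\le\langle\log P_te^{\varepsilon\varphi},\rho_0\rangle .
\]
Dividing by $\varepsilon$ and letting $\varepsilon\to0^\pm$ yields $\langle\varphi,\rho_t\rangle=\langle P_t\varphi,\rho_0\rangle$. The flux is unique because $\calR$ is strictly convex in $j$.
\end{proof}

\subsection{Recovery sequences}

\begin{proposition}\label{prop_recovery}
Assume \eqref{Cpi} and Mosco convergence. Then (iii) of Theorem~\ref{thA}(3) holds.
\end{proposition}
\begin{proof}
\emph{Step 1: Explicit curves.} Fix $t_i$ and $g_i$ as in \eqref{eq_f0}, and put $Z=\int f_0\dd\pi$. The entropy inequality $\langle\log f_0,\rho_0\rangle\le\calE(\rho_0)+\log Z$ and Theorem~\ref{th_chain} give
\begin{equation}\label{eq_dual}
\calJ(\rho)\ge2\sum_i\langle g_i,\rho_{t_i}\rangle-2\log Z\qquad\text{for every curve }\rho .
\end{equation}

On $\calT^h$, let $f$ and $\tilde f$ solve $\partial_tf=-Q_hf$ and $\partial_t\tilde f=Q_h\tilde f$ between the times $t_i$, with
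\[
f_{T+}=1,\qquad f_{t_i-}=e^{g_i}f_{t_i+},\qquad\tilde f_{0-}=1,\qquad\tilde f_{t_i+}=e^{g_i}\tilde f_{t_i-}.
\]
The product $f\tilde f$ is continuous in time and has constant mass $Z_h$. Put $u^h=f\tilde f/Z_h$ and $\rho^h=u^h\pi^h$. By Theorem~\ref{th_KS}, $Z_h\to Z$ and $u^h_t$ converges strongly for each $t$.

Put $\varphi=\log(f/\tilde f)$. Then $(\rho^h,j)\in\CE_h$ for the flux
\[
j_{KL}=\frac{\vartheta^h_{KL}}{2Z_h}\bigl(\tilde f_Kf_L-f_K\tilde f_L\bigr)=\vartheta^h_{KL}\sqrt{u^h_Ku^h_L}\,\sinh\bigl(\tfrac12\dnabla\varphi_{KL}\bigr).
\]
This is the derivative of $\calR_h^*(\rho^h,\cdot)$ at $\dnabla\varphi$, so Fenchel's inequality is an equality. By \eqref{eq_RD}, between the times $t_i$,
\[
\calR_h(\rho^h,j)+\calD_h(\rho^h)=\langle j,\dnabla\varphi\rangle+\frac2{Z_h}\calF_h(f,\tilde f)=\langle j,\dnabla\varphi\rangle+\langle\partial_t\varphi,\rho^h\rangle=\frac{\dd}{\dd t}\langle\varphi,\rho^h\rangle .
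\]
We have $\varphi_{t_i-}-\varphi_{t_i+}=2g_i$, $\varphi_{0-}=\log(Z_hu^h_0)$ and $\varphi_{T+}=-\log(Z_hu^h_T)$. Integrating in time therefore gives
\begin{equation}\label{eq_bridge}
\calJ_h(\rho^h)\le2\sum_i\langle g_i,\rho^h_{t_i}\rangle-2\log Z_h .
\end{equation}

\emph{Step 2: Duality.} Let $(s_k,\varphi_k)_{k\in\N}$ enumerate the product of countable dense subsets of $[0,T]$ and of $C(\cO)$. For $N\in\N$, put $\Pi\rho=(\langle\varphi_k,\rho_{s_k}\rangle)_{k\le N}$, and define on $\R^N$
\[
G(y)=\inf\Bigl\{\limsup_{h\to0}\calJ_h(\rho^h):\ \Pi\rho^h\to y\Bigr\}.
\]
The function $G\ge0$ is convex because $\calJ_h$ is, and lower semicontinuous by a diagonal argument.

Let $\rho$ satisfy $\calJ(\rho)<\infty$, and let $q\in\R^N$. The functional $q\cdot\Pi$ has the form $2\sum_i\langle g_i,\cdot_{t_i}\rangle$. The curves of Step 1 for these $g_i$ satisfy $\Pi\rho^h\to y_q$ for some $y_q$. By \eqref{eq_bridge}, $G(y_q)\le q\cdot y_q-2\log Z$. With \eqref{eq_dual} we obtain
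\[
G^*(q)\ge2\log Z\ge q\cdot\Pi\rho-\calJ(\rho).
\]
The Fenchel--Moreau theorem now gives $G(\Pi\rho)=\sup_q\,[q\cdot\Pi\rho-G^*(q)]\le\calJ(\rho)$.

A diagonal argument in $N$ yields curves with $\limsup_h\calJ_h(\rho^h)\le\calJ(\rho)$ and $\langle\varphi_k,\rho^h_{s_k}\rangle\to\langle\varphi_k,\rho_{s_k}\rangle$ for all $k$. By Proposition~\ref{prop_liminf}, $\rho^h\to\rho$, and each of the four terms satisfies its lower bound. Hence each of them converges.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thA}]
Let (1$'$) be the special case of (1) with $\bar\rho^h=\varphi\pi^h/\langle\varphi,\pi^h\rangle$, where $\varphi\in C(\cO)$ is positive. Clearly (1) implies (1$'$).

\emph{(1$'$) implies (2).} By linearity, $P^h_t\varphi\weak P_t\varphi$ for all $\varphi\in C(\cO)$. Since $\|P^h_t\varphi\|^2=\langle P^h_{2t}\varphi,\varphi\rangle\to\|P_t\varphi\|^2$, the convergence is strong. The semigroups are contractions, so this extends to all strongly convergent sequences. Now apply Theorem~\ref{th_KS}.

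\emph{(2) implies (1).} For $\varphi\in C(\cO)$, Theorem~\ref{th_KS} and \eqref{eq_ent} give
\[
\langle\varphi,\rho^h_t\rangle=\langle P^h_t\varphi,\bar\rho^h\rangle\to\langle P_t\varphi,\bar\rho\rangle .
\]

\emph{(2) implies (3).} This is the content of Propositions~\ref{prop_liminf} and~\ref{prop_recovery}.

\emph{(3) implies (1$'$).} The solutions satisfy $\calJ_h(\rho^h)=2\calE_h(\bar\rho^h)\to2\calE(\bar\rho)$. By (i) and (ii) they are relatively compact, and every limit point satisfies $\inf_j\calI(\rho,j)\le0$. By Theorem~\ref{th_chain} it solves \eqref{fK}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
The first assertion follows from Theorems~\ref{th_compact} and~\ref{thA}, and (2) is Proposition~\ref{prop_flux}. For (1) and (3) it suffices to argue along a further subsequence, since the limits are unique. So assume that $u^h_0\wedge M\weak u_{0,M}$ for all $M\in\N$. Split the solution as $u^h=z^h+y^h$, where
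\[
z^h_t=P^h_t(u^h_0\wedge M),\qquad y^h_t=P^h_t(u^h_0-M)^+,
\]
and put $z_t=P_tu_{0,M}$. The nonnegative functions $y^h_t$ and $u_t-z_t$ have mass at most $m_M:=C/\log M$.

(1) For $t>0$ we have $0\le z^h_t\le M$ and $\calF_h(z^h_t)\le M^2/t$. Also $z^h_t\weak z_t$, by Theorem~\ref{th_KS} and symmetry. By Lemma~\ref{lem_BV}, $z^h_t\to z_t$ strongly and $\int|\hat z^h_t-z_t|\dd\hat\pi^h\to0$. Since $u_t-z_t$ is bounded, $\int|u_t-z_t|\dd\hat\pi^h\to\int|u_t-z_t|\dd\pi$. Thus $\limsup_h\int|\hat u^h_t-u_t|\dd\hat\pi^h\le2m_M$, and we let $M\to\infty$.

(3) Fix $s>0$ and a large $M$. After normalizing its mass, $z^h$ is a solution on $[s,T]$ whose initial entropies converge, because $z^h_s$ is uniformly bounded and converges strongly. By (2) and Theorem~\ref{th_chain}, its flux converges on $[s,T]$ to $-\A\nabla z$.

Next, let $y$ be any nonnegative solution of mass $m$ with $\sum_K\phi(y_{0,K})\pi^h_K\le C$. The energy-dissipation balance gives $\int_0^T\calF_h(\sqrt{y_t})\dd t\le C$. Since $|\dnabla y|=|\dnabla\sqrt y|(\sqrt{y_K}+\sqrt{y_L})$, Cauchy--Schwarz and \eqref{UB} show that the reconstructed flux of $y$ on a time interval $I$ has total variation at most $C\sqrt{m|I|}$. This applies to $y^h$ on $[s,T]$, because $\phi((u-M)^+)\le1+\phi(u)$, and to $u^h$ on $[0,s]$. The two bounds are $C\sqrt{m_M}$ and $C\sqrt s$.

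Finally, $\nabla z\to\nabla u$ in $L^1((s,T)\times\Omega)$ as $M\to\infty$, since $P_s:L^1\to H^1$ is bounded. Letting $M\to\infty$ and then $s\to0$ identifies the limit flux as $-\A\nabla u$. Theorem~\ref{th_chain} gives $\calI(\rho,j)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thC}]
Part (1) is contained in Theorem~\ref{th_compact}. Below, $\tilde\chi^h_k$ is a uniformly bounded $\Gamma$-recovery sequence for the coordinate $x_k$. By Lemma~\ref{lem_BV}(ii) it converges strongly.

(2) The component $\chi^h_k$ minimizes $\calF_h(\chi)+\varepsilon_h^{-1}\|\chi-x_k\|^2_{L^2(\pi^h)}$, and it is uniformly bounded by the maximum principle. Suppose that $\varepsilon_h\to0$ and $\|\tilde\chi^h_k-x_k\|^2_{L^2(\pi^h)}=o(\varepsilon_h)$ for all $k$. Comparison with $\tilde\chi^h_k$ shows that $\chi^h_k$ is a recovery sequence for $x_k$. By \eqref{eq_pair}, $e\cdot\chi^h$ is a recovery sequence for $e\cdot x$, for every $e\in\R^d$. Now apply Lemma~\ref{lem_energy} with $w^h=\zeta\in C^1(\cO)$, and polarize.

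(3) The $k$-th component of the sum in \eqref{AZ} is $-\calF_h(x_k,w^h)$. If $\A=\bS$, then $x_k$ is its own recovery sequence by \eqref{eq_up}, and \eqref{AZ} follows from \eqref{eq_pair}. Conversely, \eqref{AZ} with $w^h=\tilde\chi^h_k-x_k$ gives
\[
\int_\Omega\A_{kk}\dd x=\lim_{h\to0}\bigl[\calF_h(x_k)+2\calF_h(x_k,w^h)+\calF_h(w^h)\bigr]\ge\int_\Omega\bS_{kk}\dd x .
\]
Since $\A\le\bS$, this forces $\A=\bS$.

(4) Let $\zeta\in C^1_c(\Omega)$, and let $w^h$ be as in \eqref{AZ}. Zero-local-average gives $\calF_h(x_k,\zeta w^h)=0$ for small $h$. The product rule, Cauchy--Schwarz and Lemma~\ref{lem_BV}(iii) give
\[
\limsup_{h\to0}|\calF_h(x_k,(1-\zeta)w^h)|\le C\|1-\zeta\|_{L^2(\Omega)},
\]
with $C$ independent of $\zeta$. This can be made arbitrarily small, which proves \eqref{AZ}. Finally, $0=\calF_h(x_k,\zeta)\to\int\bS e_k\cdot\nabla\zeta\dd x$, so $\Div\A=\Div\bS=0$.
\end{proof}

\appendix
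\section{Test functions for the continuity equation}\label{app}

The following lemma is a form of the density of smooth functions in Sobolev spaces with weight $v^2$, where $v\in H^1$; compare Cattiaux and Fradon \cite{CF}. We include a proof for convex domains.

\begin{lemma}\label{lem_density}
Let $v\in H^1(\Omega)$, $w\in L^2(\Omega;\R^d)$ and $g\in L^1(\Omega)$. Suppose that $\int g\psi\dd x=\int vw\cdot\nabla\psi\dd x$ for all $\psi\in C^1(\cO)$. Then the same holds for all $\psi\in H^1\cap L^\infty$ with $v\nabla\psi\in L^2$.
\end{lemma}
\begin{proof}
Take a maximal $\varepsilon$-separated set $\{y_i\}\subset\Omega$. The convex sets $B_i=B(y_i,2\varepsilon)\cap\Omega$ have bounded overlap. Let $\theta_i$ be a smooth partition of unity on $\cO$, with $\theta_i$ supported in $B(y_i,2\varepsilon)$ and $|\nabla\theta_i|\le C/\varepsilon$. Let $c_i$ be the mean of $\psi$ on $B_i$, and put $\psi_\varepsilon=\sum_ic_i\theta_i$. Then
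\[
|\psi_\varepsilon|\le\|\psi\|_\infty,\qquad\nabla\psi_\varepsilon=\sum_i(c_i-\psi)\nabla\theta_i .
\]
On each $B_i$ the Poincar\'e inequality holds with constant $C\varepsilon$, because $B_i$ is convex \cite{Be}. Hence $\psi_\varepsilon\to\psi$ in $L^2$ and $\nabla\psi_\varepsilon\weak\nabla\psi$ in $L^2$.

The function $z=v(\psi-c_i)$ belongs to $H^1(B_i)$. Its mean on $B_i$ equals the mean of $(v-v_i)(\psi-c_i)$, where $v_i$ is the mean of $v$. The Poincar\'e inequality for $z$ and for $v$ therefore gives
\[
\int_{B_i}v^2(\psi-c_i)^2\dd x\le C\varepsilon^2\int_{B_i}\bigl(v^2|\nabla\psi|^2+\|\psi\|_\infty^2|\nabla v|^2\bigr)\dd x .
\]
Summing over $i$ shows that $v\nabla\psi_\varepsilon$ is bounded in $L^2$. It converges to $v\nabla\psi$ against bounded test functions, hence weakly in $L^2$. We can now pass to the limit in the identity for $\psi_\varepsilon$.
\end{proof}

\end{document}
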